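\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Dt}{\partial_t}
\newcommand{\eb}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Supercritical wave equations]{Smooth attractors for supercritical wave equations with fractional damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the wave equation with damping $\gamma(-\Delta)^\theta\partial_tu$, $\frac12\le\theta<1$, and a defocusing nonlinearity of order $|u|^{q+1}$ in a bounded three-dimensional domain or on a torus. For $\theta<\frac34$, global regularity was known up to the energy-critical growth, which is quintic for $\theta=\frac12$. We prove it for every $q$ if $\theta>\frac12$, and for $(1-\gamma)q<4$ if $\theta=\frac12$. In this range all weak solutions satisfying the energy inequality are regular for $t>0$ and are attracted by smooth finite-dimensional global and exponential attractors. The proof rests on Lyapunov-type functionals with singular weights. They also exclude blow-up in every dimension, with no growth restriction, when $\theta>\frac12$.
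\end{abstract}

\subjclass[2020]{35B41, 35B45, 35B65, 35L71}
\keywords{damped wave equation, fractional damping, supercritical nonlinearity, global regularity, global attractor}
\maketitle
\tableofcontents

\section{Introduction}

The equation
\begin{equation}\label{0.eq}
\Dt^2u+\gamma(-\Delta)^\theta\Dt u-\Delta u+f(u)=g,\qquad x\in\Omega,\quad\gamma>0,
\end{equation}
describes waves in media whose attenuation is a power of the frequency, see \cite{SZ} and the references there. Its linear part is hyperbolic for $\theta=0$ and generates an analytic semigroup for $\frac12\le\theta\le1$, see \cite{CT}. A basic question is how fast $f$ may grow without destroying the regularity of solutions. It is usually posed in a bounded domain $\Omega\subset\R^3$ under the assumption
\begin{equation}\label{0.f}
f\in C^1(\R),\qquad -C+\kappa|u|^q\le f'(u)\le C(1+|u|^q),\qquad \kappa>0 .
\end{equation}

Scaling shows that the energy controls small scales only up to the exponent
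\begin{equation}\label{0.crit}
q_c(\theta)=4\quad\text{for }0\le\theta\le\tfrac12,\qquad q_c(\theta)=\frac{8\theta}{3-4\theta}\quad\text{for }\tfrac12<\theta<\tfrac34,
\end{equation}
while every power is subcritical for $\theta\ge\frac34$. Well-posedness and smooth attractors were obtained for $\theta=0$, $q\le4$ in \cite{KSZ} and for $0<\theta<\frac12$, $q<4$ in \cite{S1}. Kalantarov and Zelik \cite{KZ} reached $q_c(\theta)$ for $\frac12<\theta<\frac34$ and treated all $q$ for $\frac34\le\theta\le1$. The same threshold appears in later work, for instance in \cite{CDY} for the whole space.

The case $\theta=\frac12$, $q=4$ was settled by Savostianov and Zelik \cite{SZ}, whose paper is our starting point. They found that multiplication by $(-\Delta)^{1/2}u$ gives the hidden regularity $u\in L^2(0,T;H^{3/2})$. Their additional assumptions on $f$ in the Dirichlet case were removed by Savostianov \cite{S2}. It is conjectured in \cite{SZ} that $q=4$ is the true critical exponent for all $\theta\in[0,\frac12]$. We know of no result which passes $q_c(\theta)$ for any $\theta\in[\frac12,\frac34)$. Without damping, the supercritical problem is open in dimension three, and smooth real solutions are now known to blow up in higher dimensions \cite{CIP,SWZ}.

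We show that \eqref{0.crit} is not a barrier to regularity for any $\theta\ge\frac12$. Assume \eqref{0.f} and that
\begin{equation}\label{0.main}
\text{either}\quad \tfrac12<\theta<1,\qquad\text{or}\quad\theta=\tfrac12\ \text{ and }\ (1-\gamma)q<4 .
\end{equation}
Then data in $H^{3/2}\times H^{1/2}$ generate unique global solutions. Every weak solution which satisfies the energy inequality lies in $H^2\times H^1$ for all $t>0$ and obeys a dissipative estimate there (Theorem \ref{T.main}). All these solutions are attracted by smooth global and exponential attractors of finite fractal dimension (Theorem \ref{T.attr}).

Thus \emph{every} power is allowed for $\theta>\frac12$, and also for $\theta=\frac12$, $\gamma\ge1$. For $\theta=\frac12$ and any $\gamma>0$, the range \eqref{0.main} contains an interval of superquintic powers, which does not depend on the size of the data. So the conjecture of \cite{SZ}, read as a statement on the blow-up of regular solutions, fails at $\theta=\frac12$. Moreover, for bounded data and forces we exclude blow-up in \emph{every dimension} $n\ge3$ and for \emph{every} $f$ with $f'$ bounded below, provided that $\theta>\frac12$, or $\theta=\frac12$ and $\gamma>2\frac{n-2}{n-1}$ (Theorem \ref{T.n}).

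Two questions remain open. We do not decide the case $\theta=\frac12$, $\gamma<1$, $q\ge4/(1-\gamma)$, and we do not claim that this threshold is sharp. Also, for $q>q_c(\theta)$ we prove uniqueness for regular data and for generic data of finite energy, but not for all data of finite energy, as \cite{SZ} does for $\theta=\frac12$, $q=4$.

The mechanism is easiest to see for $\theta=\frac12$, $\gamma=2$, $g=0$ and $f=F'$ with convex $F$. Put $\Lambda=(-\Delta)^{1/2}$ and $w=\Dt u+\Lambda u$. As noted in \cite{SZ}, the equation becomes the parabolic system $\Dt u+\Lambda u=w$, $\Dt w+\Lambda w=-f(u)$. The C\'ordoba--C\'ordoba inequality $F'(u)\Lambda u\ge\Lambda F(u)$, see \cite{CC,CI}, then gives, formally,
\[
(\Dt+\Lambda)\big(\tfrac12w^2+F(u)\big)\le0 .
\]
So the energy density is a subsolution of a \emph{linear} equation. For other parameters we do not have this pointwise inequality, but we show that it survives after integration against $|x-y|^{-\beta}$. This bounds
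\[
\sup_{y}\int_\Omega\frac{|\Dt u|^2+|(-\Delta)^\theta u|^2+F(u)}{|x-y|^{\beta}}\,dx ,
\]
a Morrey-type quantity which lies $\beta/2$ derivatives above the unweighted one. The admissible $\beta$ is determined by the angle of the numerical range of a Markov generator in a weighted $L^2$ space. Our bound for this angle, Lemma \ref{L.sector}, is a weighted counterpart of the $L^p$ theorem of Liskevich and Perelmuter \cite{LP}. Testing a dissipated density against a potential is an idea from the duality method for reaction--diffusion systems \cite{Pi}.

Section \ref{s1} contains the linear estimates and the weights. Weak and strong solutions are compared in Section \ref{s2}. The weighted estimate is proved in Section \ref{s3}, the main theorem in Section \ref{s4}, and the existence of attractors in Section \ref{s5}. Section \ref{s6} deals with arbitrary dimension and growth. Two embedding lemmas are proved in the Appendix.

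\section{Preliminaries}\label{s1}

Let $n\ge3$. The set $\Omega$ is either a bounded smooth domain of $\R^n$, with Dirichlet conditions, or the torus $\mathbb T^n$. On the torus, $|x-y|$ is the geodesic distance. We write $A=-\Delta$ and $P_t=e^{-tA}$, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Omega)$. Set
\[
H^s_\Delta=D\big((1+A)^{s/2}\big),\qquad\E_\rho=H^{1+\rho}_\Delta\times H^\rho_\Delta,\qquad\xi_u=(u,\Dt u).
\]
We consider the problem
\begin{equation}\label{1.eq}
\Dt^2u+\gamma A^\theta\Dt u+\alpha\Dt u+Au+f(u)=g,\qquad\xi_u(0)=\xi_0,
\end{equation}
where $\frac12\le\theta<1$, $\gamma>0$, $\alpha\ge0$ and $g\in L^2(\Omega)$. On the torus we take $\alpha>0$, so that the constant mode is damped. The function $f\in C^1(\R)$ always has its derivative bounded below. Changing $g$ by a constant, we assume $f(0)=0$. We fix $K$ with $f'\ge1-K$ and put
\[
F(u)=\int_0^uf,\qquad f_0(u)=f(u)+Ku,\qquad F_0(u)=\int_0^uf_0 .
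\]
Then $F_0$ is convex and $F_0(u)\ge u^2/2$. The letter $Q$ denotes increasing functions which do not depend on the solution or on $g$.

Let $\cL(t)$ be the solution semigroup of \eqref{1.eq} with $f=g=0$. It commutes with powers of $A$ and is analytic in $\E_0$ by \cite{CT}, hence in every $\E_\rho$. So for $\xi_u(t)=\cL(t)\xi$ and $0<t\le1$,
\[
\|\Dt u(t)\|_{H^{1+\rho}_\Delta}+\|\Dt^2u(t)\|_{H^\rho_\Delta}\le Ct^{-1}\|\xi\|_{\E_\rho}.
\]
The equation then gives the same bound for $\|u(t)\|_{H_\Delta^{3+\rho-2\theta}}$. Interpolation and iteration yield
\begin{align}
\|\xi_u(t)\|_{\E_{\rho+\nu}}&\le C_\nu t^{-\nu/(2-2\theta)}\|\xi\|_{\E_\rho},&&\nu\ge0,\label{1.L1}\\
\|\Dt u(t)\|_{H^{\rho+\nu}_\Delta}&\le Ct^{-\nu}\|\xi\|_{\E_\rho},&&0\le\nu\le1.\label{1.L2}
\end{align}
With $U=(1+A)^{-1}g$ and $\xi_*=(U,0)\in\E_1$, the integral form of \eqref{1.eq} is
\begin{equation}\label{1.duh}
\xi_u(t)=\xi_*+\cL(t-t_0)\big(\xi_u(t_0)-\xi_*\big)+\int_{t_0}^t\cL(t-\tau)\big(0,U-f(u(\tau))\big)\,d\tau .
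\end{equation}
We call a solution \emph{regular} on a time interval if $u$, $\Dt u$ and $f(u)$ are essentially bounded there in $H^2_\Delta$, $H^{2\theta}_\Delta$ and $L^2$ respectively. In that case $\Dt^2u$ is essentially bounded in $L^2$.

\begin{lemma}\label{L.lin}
Let $\xi_u\in C([t_0,t_1],\E_0)$ solve \eqref{1.duh}, with $t_1-t_0\le1$ and $f(u)\in L^\infty(t_0,t_1;H^1_\Delta)$. Then $\xi_u\in C((t_0,t_1],\E_1)$, the solution is regular on $[t,t_1]$ for every $t>t_0$, and
\[
\|\xi_u(t_1)\|_{\E_1}\le C(t_1-t_0)^{-1/(2-2\theta)}\big(\|\xi_u(t_0)\|_{\E_0}+\|g\|\big)+C\|f(u)\|_{L^\infty(t_0,t_1;H^1_\Delta)} .
\]
If $\xi_u(t_0)\in\E_\rho$ with $\rho\le1$, then $\xi_u\in C([t_0,t_1],\E_\rho)$.
\end{lemma}

\begin{proof}
The forcing in \eqref{1.duh} is bounded in $\E_1$, so the integral is continuous in $\E_1$. Its second component is bounded in $H^{2\theta}_\Delta$ by \eqref{1.L2} with $\rho=1$ and $\nu=2\theta-1<1$. For the remaining term use \eqref{1.L1}.
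\end{proof}

We turn to the weights. Put
\[
s=\tfrac12\ \text{ if }\theta=\tfrac12,\qquad s=1\ \text{ if }\theta>\tfrac12 .
\]
Let $\bar p_t$ be the kernel of $e^{-t(-\Delta)^s}$ in $\R^n$, periodized if $\Omega=\mathbb T^n$. It is the Poisson or the Gauss kernel. By the maximum principle and subordination, $e^{-tA^s}$ has a symmetric kernel lying between $0$ and $\bar p_t(x-x')$. In particular, $e^{-tA^s}1\le1$. For $y\in\Omega$ and $0<r\le1$ define the bounded function
\[
h(x)=h_{y,r}(x)=\int_r^\infty e^{-\tau}\bar p_\tau(x-y)\,d\tau .
\]
\emph{All constants below are independent of $y$ and $r$.} In $\R^n$ we have $\bar p_\tau(x)\le C\tau(\tau^{1/(2s)}+|x|)^{-n-2s}$, and $\bar p_\tau(x)\ge c|x|^{-n}$ for $|x|^{2s}\le\tau\le2|x|^{2s}$. Hence, for $x\in\Omega$ and in both geometries,
\begin{equation}\label{1.h}
c\le h(x)\le C|x-y|^{2s-n},\qquad\lim_{r\downarrow0}h_{y,r}(x)\ge c|x-y|^{2s-n},
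\end{equation}
and the limit is monotone. The semigroup property gives $\bar p_t*h\le e^th$, and for $t\ge1$ it also gives $\bar p_t*h\le\sup\bar p_1\le Ch$. Therefore
\begin{equation}\label{1.exc}
e^{-tA^s}h\le(1+\delta(t))h\ \text{ in }\Omega,\qquad\delta(t):=C\min\{t,1\}.
\end{equation}
For a fixed $\sigma\in(0,1)$ we set
\begin{equation}\label{1.phi}
\phi=h^\sigma,\qquad\beta=\sigma(n-2s),\qquad\omega=\frac{\sigma}{\sqrt{1-\sigma^2}},\qquad(v,w)_\phi=\int_\Omega\phi\,vw\,dx,
\end{equation}
and denote the corresponding norm by $\|\cdot\|_\phi$. The next lemma is the main tool of the paper.

\begin{lemma}\label{L.sector}
Let $\cP$ be an integral operator with a symmetric kernel $p\ge0$, such that $\cP1\le1$ and $\cP h\le(1+\delta)h$ with $\delta\ge0$. Put $\fa(v,w)=((1+\delta-\cP)v,w)_\phi$. Then, for real $v,w\in L^2$,
\begin{equation}\label{1.sec}
|\fa(v,w)-\fa(w,v)|\le\omega\big(\fa(v,v)+\fa(w,w)\big),
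\end{equation}
and $0\le\fa(v,v)\le2(1+\delta)\|v\|_\phi^2$. If $u,f_0(u)\in L^2$, then
\begin{equation}\label{1.conv}
(f_0(u),u-\cP u)_\phi\ge-\delta(F_0(u),1)_\phi .
\end{equation}
\end{lemma}

\begin{proof}
Set $Z=\sqrt\phi\,(v+iw)$, $\zeta(x,x')=\overline{Z(x)}Z(x')$ and $e^{2\tau(x,x')}=h(x)/h(x')$. Then
\[
I:=\iint p\,e^{\sigma\tau}\zeta\,dx\,dx'=(\cP v,v)_\phi+(\cP w,w)_\phi+i\big[(\cP w,v)_\phi-(\cP v,w)_\phi\big].
\]
Exchanging $x$ and $x'$ turns $\tau$ into $-\tau$ and $\zeta$ into $\bar\zeta$. Thus
\[
\operatorname{Re}I=\iint p\cosh(\sigma\tau)\operatorname{Re}\zeta,\qquad\operatorname{Im}I=\iint p\sinh(\sigma\tau)\operatorname{Im}\zeta .
\]
Since $1+\omega^{-2}=\sigma^{-2}$ and $|\sinh(\sigma\tau)|\le\sigma|\sinh\tau|$, we have
\[
\cosh^2(\sigma\tau)+\omega^{-2}\sinh^2(\sigma\tau)=1+\sigma^{-2}\sinh^2(\sigma\tau)\le\cosh^2\tau .
\]
Moreover, $2|\zeta|\le e^{-\tau}|Z(x)|^2+e^\tau|Z(x')|^2$ and $2e^{-\tau}\cosh\tau=1+h(x')/h(x)$. Using the symmetry of $p$ once more, we obtain
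\[
\operatorname{Re}I+\omega^{-1}|\operatorname{Im}I|\le\iint p\,|\zeta|\cosh\tau\le\frac12\int_\Omega\Big(\cP1+\frac{\cP h}h\Big)|Z|^2dx\le(1+\delta)\|Z\|^2 .
\]
This is \eqref{1.sec}. Taking $w=0$ gives $\fa(v,v)\ge0$. The upper bound follows from $|(\cP v,v)_\phi|\le(\cP|v|,|v|)_\phi\le(1+\delta)\|v\|^2_\phi$.

As $F_0$ is convex, $F_0(0)=0$ and $\cP1\le1$, Jensen's inequality gives
\[
f_0(u)(u-\cP u)\ge F_0(u)-F_0(\cP u)\ge F_0(u)-\cP F_0(u).
\]
By H\"older's inequality, $\cP\phi\le(\cP h)^\sigma\le(1+\delta)\phi$. Integration against $\phi$ now gives \eqref{1.conv}.
\end{proof}

\begin{lemma}\label{L.forms}
For $\rho\in\{\theta,1-\theta\}$ there is a constant $C_\rho$ such that the form $\fa_\rho(v,w)=((A^\rho+C_\rho)v,w)_\phi$ on $H^{2\rho}_\Delta$ is nonnegative and satisfies
\begin{align}
|\fa_\rho(v,w)-\fa_\rho(w,v)|&\le2\omega\,\fa_\rho(v,v)^{1/2}\fa_\rho(w,w)^{1/2},\label{1.a1}\\
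|\fa_\rho(v,w)|&\le(1+\omega)\,\fa_\rho(v,v)^{1/2}\fa_\rho(w,w)^{1/2}.\label{1.a2}
\end{align}
If $u\in H^{2\theta}_\Delta$ and $f_0(u)\in L^2$, then
\begin{equation}\label{1.a3}
(f_0(u),A^\theta u)_\phi\ge-C_\theta(F_0(u),1)_\phi .
\end{equation}
If $\theta>\frac12$, then for every $\eb>0$ and $v\in H^{2\theta}_\Delta$,
\begin{equation}\label{1.a4}
\fa_{1-\theta}(v,v)\le\eb\,\fa_\theta(v,v)+C_\eb\|v\|_\phi^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{1.exc}, Lemma \ref{L.sector} applies to $\cP=e^{-tA^s}$ with $\delta=\delta(t)$. If $\theta=\frac12$, divide its inequalities by $t$ and let $t\to0$. If $\theta>\frac12$, integrate them using the spectral formula
\begin{equation}\label{1.sub}
A^\rho v=c_\rho\int_0^\infty(v-P_tv)\,t^{-1-\rho}\,dt,\qquad c_\rho>0,
\end{equation}
and take $C_\rho=c_\rho\int_0^\infty\delta(t)t^{-1-\rho}dt$. In both cases we get nonnegativity, \eqref{1.a3}, and \eqref{1.sec} for $\fa_\rho$. Replacing $(v,w)$ by $(\lambda v,w/\lambda)$ and optimizing in $\lambda$ gives \eqref{1.a1}. The Cauchy--Schwarz inequality for the symmetric part then gives \eqref{1.a2}.

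For \eqref{1.a4}, note that $\fa_{1-\theta}(v,v)$ and $\fa_\theta(v,v)$ are integrals of the same function of $t$, with values in $[0,C\|v\|_\phi^2]$, against $c_{1-\theta}t^{\theta-2}$ and $c_\theta t^{-1-\theta}$. The ratio of these densities tends to zero as $t\to0$, and the first one is integrable at infinity.
\end{proof}

\section{Energy solutions}\label{s2}

In this section $n=3$ and $f$ satisfies \eqref{0.f} with some $q\ge1$. Condition \eqref{0.main} is not needed yet. We take $K$ so large that $f_0'(u)\ge1+\kappa|u|^q$. Set $V=H^1_\Delta\cap L^{q+2}$ and $\E=V\times L^2$, so that $\E_{1/2}\subset\E\subset\E_0$. The energy is
\[
E(u,v)=\tfrac12\|v\|^2+\tfrac12\|\nabla u\|^2+(F(u),1)-(g,u).
\]

\begin{Def}
An \emph{energy solution} on $[0,T]$ is a function $u$ with $\xi_u\in L^\infty(0,T;\E)$ and $\Dt u\in L^2(0,T;H^\theta_\Delta)$ which satisfies \eqref{1.eq} as a $V^*$-valued distribution in time. It is a \emph{Leray--Hopf solution} if
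\begin{equation}\label{2.en}
E(\xi_u(t))+\int_{t_0}^t\big(\gamma\|A^{\theta/2}\Dt u\|^2+\alpha\|\Dt u\|^2\big)\,d\tau\le E(\xi_u(t_0))
\end{equation}
for $t_0=0$ and almost every $t_0>0$, and for all $t\ge t_0$. A \emph{strong solution} is a solution of \eqref{1.duh} with $\xi_u\in C([0,T],\E_{1/2})$.
\end{Def}

For an energy solution, $\xi_u$ is weakly continuous in $\E$. Mollification in time shows that the equation can be tested with any $\psi\in L^\infty(V)$ such that $\Dt\psi\in L^\infty(L^2)$. For a Leray--Hopf solution and $T\le1$, \eqref{2.en} gives
\begin{equation}\label{2.bd}
\|\xi_u\|_{L^\infty(0,T;\E)}+\|\Dt u\|_{L^2(0,T;H^\theta_\Delta)}\le Q(\|\xi_0\|_\E+\|g\|).
\end{equation}

The first result is a version of the hidden regularity of \cite{SZ}. We keep the positive contribution of the nonlinearity, by the Stroock--Varopoulos argument, because it is needed later.

\begin{prop}\label{P.extra}
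Let $u$ be a Leray--Hopf solution on $[0,T]$, $T\le1$, and let $W=|u|^{q/2}u$. Then
\[
\int_{T/4}^{T/2}\big(\|u\|^2_{H^{1+\theta}_\Delta}+\|\Dt u\|^2_{H^\theta_\Delta}+\|W\|^2_{H^\theta_\Delta}\big)\,dt\le Q(T^{-1}+\|\xi_0\|_\E+\|g\|).
\]
\end{prop}

\begin{proof}
Let $D=c_\theta\int_\eb^\infty(1-P_\tau)\tau^{-1-\theta}d\tau$. This function of $A$ is bounded on $V$ and on $L^2$, and by \eqref{1.sub} it is nonnegative and increases to $A^\theta$ as $\eb\downarrow0$. Let $m(t)=(t(T-t))^{1/(1-\theta)}$, so that $m\le m^\theta\le1$ and $|m'|\le Cm^\theta$. Testing the equation with $mDu$ and writing $v=\Dt u$, we get
\begin{multline*}
\int_0^Tm\big[(Au,Du)+(f_0(u),Du)\big]dt=\int_0^Tm\big[(v,Dv)+(g+Ku-\alpha v,Du)\big]dt\\
+\int_0^Tm'\big[(v,Du)+\tfrac\gamma2(A^\theta u,Du)\big]dt .
\end{multline*}
Since $\|Du\|^2\le(A^\theta u,Du)$, the sum of the integrands on the right is at most
\[
C\big(\|v\|^2_{H^\theta_\Delta}+\|u\|^2_{H^1}+\|g\|^2\big)+Cm^\theta(A^\theta u,Du).
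\]
Young's inequality $C(m\lambda)^\theta\le\frac12m\lambda+C'$ bounds the last term by $\frac12m(Au,Du)+C'\|u\|^2_{H_\Delta^1}$.

The inequality $f_0'(u)\ge\kappa|u|^q$ implies
\[
(f_0(a)-f_0(b))(a-b)\ge c\big(|a|^{q/2}a-|b|^{q/2}b\big)^2,\qquad a,b\in\R .
\]
If $p_\tau$ is the kernel of $P_\tau$, then
\begin{multline*}
(f_0(u),u-P_\tau u)=\int_\Omega(1-P_\tau1)f_0(u)u\,dx\\
+\frac12\iint p_\tau(x,x')\big(f_0(u(x))-f_0(u(x'))\big)\big(u(x)-u(x')\big)\,dx\,dx' .
\end{multline*}
The same identity holds with both $f_0(u)$ and $u$ replaced by $W$. Hence $(f_0(u),Du)\ge c(W,DW)$. It remains to use \eqref{2.bd} and let $\eb\downarrow0$.
\end{proof}

\begin{prop}\label{P.loc}
For every $\xi_0\in\E_{1/2}$ there is a unique strong solution on some interval $[0,T]$. Both $T^{-1}$ and $\|\xi_u\|_{C([0,T],\E_{1/2})}$ are bounded by $Q(\|\xi_0\|_{\E_{1/2}}+\|g\|)$. Any strong solution on a compact interval $[0,T]$ is regular away from $t=0$, satisfies \eqref{2.en} with equality, and obeys
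\begin{gather}
\sup_{0<t\le T}t^\nu\|\Dt u(t)\|_{H^{1/2+\nu}_\Delta}<\infty,\qquad0\le\nu<1,\label{2.v}\\
\|\xi_u(t)\|_\E\le Q(\|\xi_0\|_\E)e^{-\mu t}+Q(\|g\|),\label{2.dis}
\end{gather}
where $\mu>0$ does not depend on $u$ or $T$.
\end{prop}

\begin{proof}
The space $H^{3/2}_\Delta$ is embedded in $W^{1,3}$ and in every $L^\ell$ with $\ell<\infty$. So for $u_1,u_2$ in its ball of radius $R$,
\begin{equation}\label{2.lip}
\|f(u_1)\|_{H^1_\Delta}\le Q(R),\qquad\|f(u_1)-f(u_2)\|\le Q(R)\|u_1-u_2\|_{H^1_\Delta}.
\end{equation}
For small $T$, the right-hand side of \eqref{1.duh} is therefore a contraction of a ball of $L^\infty(0,T;\E_{1/2})$ in the metric of $C([0,T],\E_0)$. Uniqueness follows from \eqref{2.lip} and Gronwall's inequality. Lemma \ref{L.lin} gives continuity and regularity, and \eqref{1.L2} with $\rho=\frac12$ gives \eqref{2.v}.

For $t>0$ we may multiply \eqref{1.eq} by $\Dt u+\eb u$. The choice $\eb=0$ gives the energy equality, which extends to $t_0=0$ by continuity. For small $\eb>0$, the bounds $f(u)u\ge c|u|^{q+2}-C$ and $|F(u)|\le C(1+|u|^{q+2})$ give the usual inequality $Y'+cY\le C(1+\|g\|^2)$ for $Y=E(\xi_u)+\eb(u,\Dt u)$. This implies \eqref{2.dis}.
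\end{proof}

The next statement is proved by the relative energy method, used for supercritical wave equations by Struwe \cite{St}. Some care is needed, since $f$ is only $C^1$ and strong solutions may be unbounded at $t=0$.

\begin{prop}\label{P.ws}
Let $\bar u$ be a strong solution on $[0,T]$. Let $u$ be an energy solution with the same data which satisfies \eqref{2.en} for $t_0=0$. Then $u=\bar u$.
\end{prop}

\begin{proof}
Put $d=u-\bar u$ and $\bar v=\Dt\bar u$. By \eqref{2.v}, $\bar v$ belongs to $L^1(0,T;L^\ell)$ for all $\ell<\infty$, and it is an admissible test function away from $t=0$. Add \eqref{2.en} for $u$ and the energy equality for $\bar u$. Subtract the equation for $u$ tested with $\bar v$ and the equation for $\bar u$ tested with $\Dt u$. The last two identities extend to $t=0$, since $\xi_u$ is weakly continuous and $\xi_{\bar u}$ is continuous. Dropping the dissipation of $d$, we obtain
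\begin{equation}\label{2.rel}
\tfrac12\|\Dt d(t)\|^2+\tfrac12\|\nabla d(t)\|^2+(F(u),1)\Big|_0^t\le\int_0^t\big[(f(u),\bar v)+(f(\bar u),\Dt d)\big]d\tau .
\end{equation}

Choose $R\ge1$ with $f(\eta)\eta\ge c|\eta|^{q+2}$ for $|\eta|\ge R$, and let $\varrho=(R^2+\bar u^2)^{1/2}$. This function is bounded in $L^\infty(0,T;L^\ell)$ for every $\ell<\infty$. Take a smooth $\chi:\R\to[0,1]$ with $\chi(\eta)=0$ for $|\eta|\le2$ and $\chi(\eta)=1$ for $|\eta|\ge3$. Split $F(u)=F_++F_-$, where
\[
F_+=\int_0^u\chi(\eta/\varrho)f(\eta)\,d\eta\ge0 .
\]
Then $F_+=0$ at $t=0$. The derivatives of $F_-$ with respect to $u$ and $\varrho$ are bounded by $C\varrho^{q+1}$, so the chain rule applies to $(F_-,1)$. With $\chi=\chi(u/\varrho)$, inequality \eqref{2.rel} becomes
\begin{multline*}
\tfrac12\|\Dt d(t)\|^2+\tfrac12\|\nabla d(t)\|^2+(F_+(t),1)\\
\le\int_0^t\big[(f(\bar u)-(1-\chi)f(u),\Dt d)+(\chi f(u),\bar v)-(\partial_\varrho F_-,\Dt\varrho)\big]d\tau .
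\end{multline*}
Both $\chi$ and $\partial_\varrho F_-$ vanish where $|u|\le2\varrho$. Elsewhere $|d|\ge|u|/2\ge\varrho$. Consequently,
\[
|f(\bar u)-(1-\chi)f(u)|\le C\varrho^q|d|,\qquad|\chi f(u)|+|\partial_\varrho F_-|\le C|d|^{q+1},\qquad|\Dt\varrho|\le|\bar v| .
\]
Considering the cases $|u|\le4\varrho$ and $|u|>4\varrho$, we also find $|d|^{q+2}\le C(F_++\varrho^qd^2)$.

Let $Y=\|\xi_d\|^2_{\E_0}+(F_+,1)$. The embedding $H^1\subset L^6$ gives $(\varrho^q|d|,|\Dt d|)\le CY$ and $\|d\|_{L^{q+2}}^{q+2}\le CY$. By H\"older's inequality,
\[
(|\bar v|,|d|^{q+1})\le\|\bar v\|_{L^{3q/2}}\big(\|d\|_{L^6}^2\big)^{1/q}\big(\|d\|_{L^{q+2}}^{q+2}\big)^{1-1/q}\le C\|\bar v\|_{L^{3q/2}}Y .
\]
Since also $\|d(t)\|^2\le\int_0^tY\,d\tau$, we arrive at $Y(t)\le C\int_0^t(1+\|\bar v\|_{L^{3q/2}})Y\,d\tau$. Hence $Y=0$.
\end{proof}

\section{The weighted estimate}\label{s3}

Here $n\ge3$ is arbitrary and no growth condition is imposed on $f$. For the weights \eqref{1.phi} define
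\begin{gather*}
e_\phi(t)=\|\Dt u(t)\|_\phi^2+\|A^\theta u(t)\|_\phi^2+(F_0(u(t)),1)_\phi,\\
J_\phi=\int_\Omega\phi\,(|gG|+G^2)\,dx,\qquad G=(1+A^{1-\theta})^{-1}g .
\end{gather*}

\begin{theorem}\label{T.key}
Let $\sigma\in(0,1)$. If $\theta=\frac12$, assume in addition that $\sigma<\gamma/2$. Then every solution which is regular on $[t_0,t_1]$ satisfies
\begin{equation}\label{3.key}
e_\phi(t)\le Ce^{C(t-t_0)}\big(e_\phi(t_0)+J_\phi\big),\qquad t_0\le t\le t_1 .
\end{equation}
The constant $C$ is independent of $u$, $g$, $y$ and $r$, and it depends on $f$ only through $K$.
\end{theorem}

\begin{proof}
Put $v=\Dt u$, $z=A^\theta u$ and $w=v+b_1z$, and consider
\[
\Phi=\tfrac12\|w\|_\phi^2+\tfrac{b_2}2\|z\|_\phi^2+(F_0(u),1)_\phi ,
\]
where $b_1,b_2>0$ are chosen below. This functional is comparable to $e_\phi$ and controls $\|u\|_\phi^2$. It is absolutely continuous, because $u$ is regular and $\phi$ is bounded. We have $\Dt z=A^\theta v$ and
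\[
\Dt w=-(\gamma-b_1)A^\theta v-A^{1-\theta}z-f_0(u)+g+Ku-\alpha v .
\]
The terms $(f_0(u),v)_\phi$ cancel in $\Phi'$, and we find
\begin{gather*}
\Phi'=-X-b_1(f_0(u),A^\theta u)_\phi+(g+Ku-\alpha v,w)_\phi,\\
X:=\big((\gamma-b_1)A^\theta v+A^{1-\theta}z,w\big)_\phi-b_2(A^\theta v,z)_\phi .
\end{gather*}
By \eqref{1.a3},
\begin{equation}\label{3.1}
\Phi'+X\le C\Phi+(g,w)_\phi .
\end{equation}
We claim that for suitable $b_1,b_2$ and some $\eb_0>0$,
\begin{equation}\label{3.2}
X\ge\eb_0\,\fa_{1-\theta}(w,w)-C\Phi .
\end{equation}

\emph{The case $\theta>\frac12$.} Take $b_1=\gamma/2$ and $b_2=b_1^2$. The terms $(A^\theta v,z)_\phi$ cancel, so
\[
X\ge b_1\fa_\theta(v,v)+b_1\fa_{1-\theta}(z,z)+\fa_{1-\theta}(z,v)-C\Phi .
\]
By \eqref{1.a2}, $|\fa_{1-\theta}(z,v)|\le\frac{b_1}2\fa_{1-\theta}(z,z)+C\fa_{1-\theta}(v,v)$. Applying \eqref{1.a4} with small $\eb$, we get
\[
X\ge\fa_{1-\theta}(v,v)+\tfrac{b_1}2\fa_{1-\theta}(z,z)-C\Phi .
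\]
This implies \eqref{3.2}, since the form is nonnegative and $w=v+b_1z$.

\emph{The case $\theta=\frac12$.} Fix $\sigma_0$ with $\sigma<\sigma_0<\min\{1,\gamma/2\}$. Choose $b_1\in(0,\gamma)$ with $b_1(\gamma-b_1)=\sigma_0^2$, and let $b_2=1-\sigma_0^2$. Substituting $v=w-b_1z$ and writing $\fa=\fa_{1/2}$, we obtain
\[
X\ge(\gamma-b_1)\fa(w,w)+b_1b_2\fa(z,z)+b_2\big[\fa(z,w)-\fa(w,z)\big]-C\Phi .
\]
By \eqref{1.a1}, the bracket is at least $-b_1\fa(z,z)-b_1^{-1}\omega^2\fa(w,w)$. So \eqref{3.2} holds with $\eb_0=b_1^{-1}(\sigma_0^2-b_2\omega^2)$. This number is positive, because $\omega^2=\sigma^2/(1-\sigma^2)<\sigma_0^2/(1-\sigma_0^2)$.

Finally, $g=A^{1-\theta}G+G$, and hence $\fa_{1-\theta}(G,G)\le CJ_\phi$. By \eqref{1.a2},
\[
(g,w)_\phi=\fa_{1-\theta}(G,w)+(1-C_{1-\theta})(G,w)_\phi\le\eb_0\,\fa_{1-\theta}(w,w)+C\Phi+CJ_\phi .
\]
Together with \eqref{3.1} and \eqref{3.2}, this gives $\Phi'\le C\Phi+CJ_\phi$, and \eqref{3.key} follows.
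\end{proof}

We shall apply the theorem through the norm $N_\beta$ defined by
\begin{equation}\label{3.N}
N_\beta(u)^2=\|u\|^2+\sup_{y\in\Omega}\int_\Omega\frac{|A^\theta u(x)|^2}{|x-y|^\beta}\,dx .
\end{equation}
By \eqref{1.h} and monotone convergence,
\begin{equation}\label{3.Ne}
N_\beta(u(t))^2\le C\sup_{y,r}e_\phi(t).
\end{equation}

\section{Global regularity and smoothing property}\label{s4}

We return to the setting of Section \ref{s2} and state the main result.

\begin{theorem}\label{T.main}
Let $n=3$, $g\in L^2(\Omega)$, and let $f$ satisfy \eqref{0.f} with $q\ge1$. Assume that either $\frac12<\theta<1$, or $\theta=\frac12$ and $(1-\gamma)q<4$. Then:
\begin{enumerate}
\item For every $\xi_0\in\E_{1/2}$ the strong solution of \eqref{1.eq} is global, and it is the only Leray--Hopf solution with these data.
\item For every $\xi_0\in\E$ there is a global Leray--Hopf solution. Every such solution is strong after any positive time, satisfies $\xi_u\in C((0,\infty),\E_1)$, and obeys
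\begin{equation}\label{4.main}
\|\xi_u(t)\|_{\E_1}\le Q(t^{-1}+\|\xi_0\|_\E)e^{-\mu t}+Q(\|g\|),\qquad t>0 .
\end{equation}
\item The data for which the Leray--Hopf solution is unique form a dense $G_\delta$ subset of $\E$.
\end{enumerate}
\end{theorem}

The essential step is the following a priori estimate.

\begin{prop}\label{P.smooth}
Under the assumptions of Theorem \ref{T.main}, every strong solution on $[0,T]$, $T\le1$, satisfies
\[
\|\xi_u(T)\|_{\E_1}\le Q(T^{-1}+\|\xi_0\|_\E+\|g\|).
\]
\end{prop}

\begin{proof}
In this proof $M$ denotes various quantities of the form $Q(T^{-1}+\|\xi_0\|_\E+\|g\|)$. By \eqref{0.main} we can fix $\beta\in(0,2-2\theta)$ such that
\begin{align*}
&\beta>3-4\theta&&\text{if }\theta>\tfrac12,\\
&\beta<\gamma\ \text{ and }\ (1-\beta)q<4&&\text{if }\theta=\tfrac12 .
\end{align*}
In \eqref{1.phi} this corresponds to $\sigma=\beta$ and $\sigma=\beta/2$ respectively, so Theorem \ref{T.key} applies.

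By \eqref{1.h}, the weights $\phi$ are uniformly bounded in $L^{3/(2-2\theta)}$. The H\"older and Sobolev inequalities therefore give
\begin{equation}\label{4.hardy}
\|\psi\|_\phi\le C\|\psi\|_{H^{1-\theta}_\Delta},\qquad\|\phi\psi\|\le C\|\psi\|_{H^{2-2\theta}_\Delta}.
\end{equation}
The second inequality, with $\psi=G$, shows that $J_\phi\le C\|g\|^2$. By Proposition \ref{P.extra}, there is $t_0\in[T/4,T/2]$ with
\[
\|u(t_0)\|_{H^{1+\theta}_\Delta}+\|\Dt u(t_0)\|_{H^\theta_\Delta}+\|W(t_0)\|_{H^\theta_\Delta}\le M .
\]
Since $\theta\ge1-\theta$ and $F_0(u)\le C(1+W^2)$, the first inequality of \eqref{4.hardy} gives $e_\phi(t_0)\le M$ for all $y$ and $r$. From \eqref{3.key} and \eqref{3.Ne} we conclude that
\[
N_\beta(u(t))\le M,\qquad t_0\le t\le T .
\]

If $\theta>\frac12$, then $\|u(t)\|_{L^\infty}\le M$ on $[t_0,T]$ by Lemma \ref{L.A1}. Together with \eqref{2.bd}, this gives $\|f(u(t))\|_{H^1_\Delta}\le M$.

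If $\theta=\frac12$, Lemma \ref{L.A2} provides $k\in[\frac32,2)$ such that $\|f(u(t))\|\le M(1+\|u(t)\|_{H^k_\Delta})$ on $[t_0,T]$. By \eqref{1.duh} and \eqref{1.L1}, the continuous function $Y(t)=\|\xi_u(t)\|_{\E_{k-1}}$ satisfies
\[
Y(t)\le M(t-t_0)^{1-k}+M\int_{t_0}^t(t-\tau)^{1-k}Y(\tau)\,d\tau .
\]
As $k<2$, the singular Gronwall inequality \cite[Lemma 7.1.1]{He} gives $Y(t)\le M(t-t_0)^{1-k}$. Hence $\|u(t)\|_{H^{3/2}_\Delta}\le M$ on $[3T/4,T]$, and $\|f(u(t))\|_{H^1_\Delta}\le M$ there by \eqref{2.lip}.

In both cases Lemma \ref{L.lin} on $[3T/4,T]$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.main}]
Suppose that a strong solution has a finite lifespan $T_*$. Apply Proposition \ref{P.smooth} on the intervals $[t-\tau,t]$ with $\tau=\min\{1,T_*/2\}$, and use \eqref{2.dis}. It follows that $\xi_u(t)$ stays bounded in $\E_1$ as $t\uparrow T_*$, which contradicts Proposition \ref{P.loc}. With Proposition \ref{P.ws}, this proves (1).

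Let $u$ be a Leray--Hopf solution. By Proposition \ref{P.extra}, there are arbitrarily small $t_0>0$ such that $\xi_u(t_0)\in\E_\theta\subset\E_{1/2}$ and \eqref{2.en} holds from $t_0$. By Proposition \ref{P.ws}, $u$ coincides with a strong solution after $t_0$. In view of \eqref{2.bd}, estimate \eqref{2.dis} holds for $u$, with a larger $Q$. Proposition \ref{P.smooth} on $[t-\tau,t]$ with $\tau=\min\{1,t/2\}$ then gives
\[
\|\xi_u(t)\|_{\E_1}\le Q\big(t^{-1}+Q(\|\xi_0\|_\E)e^{-\mu t}+Q(\|g\|)\big).
\]
This implies \eqref{4.main}, as one sees by distinguishing whether or not the sum of the first two terms exceeds $2$.

Next, let $u_j$ be Leray--Hopf solutions with $\xi_{u_j}(0)\to\xi_0$ in $\E$. They obey \eqref{2.bd} and \eqref{4.main} uniformly, and $\Dt^2u_j$ is bounded in $L^2(0,T;V^*)$ for every $T$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T],L^2)$ to some $u$. Moreover, $\xi_{u_j}(t)\to\xi_u(t)$ weakly in $\E$ for $t\ge0$ and strongly in $\E_{1/2}$ for $t>0$. So we can pass to the limit in the equation, the energies converge for every $t\ge0$, and the dissipation integral is weakly lower semicontinuous. Thus $u$ is a Leray--Hopf solution with data $\xi_0$. Since $\E_{1/2}$ is dense in $\E$, existence follows from (1). This proves (2).

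Let $\Theta(\xi_0)$ be the diameter, in $C([0,1],L^2)$, of the set of Leray--Hopf solutions with data $\xi_0$. The compactness just proved shows that $\Theta$ is upper semicontinuous on $\E$. So $\{\Theta=0\}=\bigcap_j\{\Theta<1/j\}$ is a $G_\delta$ set, and it contains $\E_{1/2}$. Solutions which agree on $[0,1]$ agree for all times, by (1) and (2). This proves (3).
\end{proof}

\section{The attractors}\label{s5}

By Theorem \ref{T.main}, strong solutions define a semigroup $S(t)$ on $\E_{1/2}$. For $B\subset\E$, let $S(t)B$ be the set of values $\xi_u(t)$ of all Leray--Hopf solutions which start in $B$. We write $\operatorname{dist}_\E$ for the Hausdorff semidistance.

\begin{theorem}\label{T.attr}
Under the assumptions of Theorem \ref{T.main}, there are compact sets $\mathcal A\subset\mathcal M\subset\E$ which are bounded in $\E_1$, have finite fractal dimension in $\E$, and satisfy $S(t)\mathcal A=\mathcal A$ and $S(t)\mathcal M\subset\mathcal M$ for $t\ge0$. For some $\mu_1>0$ and every bounded $B\subset\E$,
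\[
\lim_{t\to\infty}\operatorname{dist}_\E(S(t)B,\mathcal A)=0,\qquad\operatorname{dist}_\E(S(t)B,\mathcal M)\le C_Be^{-\mu_1t}.
\]
\end{theorem}

\begin{proof}
We follow the scheme of \cite{SZ}. By \eqref{4.main}, a closed ball $\mathcal B_0$ of $\E_1$ absorbs all bounded subsets of $\E$. By \eqref{4.main} and Proposition \ref{P.loc}, the trajectories starting in $\mathcal B_0$ are uniformly bounded in $\E_{1/2}$. Subtract two copies of \eqref{1.duh} and use \eqref{2.lip} together with \eqref{1.L1}, first for $\nu=0$ and then for $\nu=1-\theta$. For $\xi_1,\xi_2\in\mathcal B_0$ this gives
\begin{equation}\label{5.sm}
\sup_{t\le1}\|S(t)\xi_1-S(t)\xi_2\|_{\E_0}+\|S(1)\xi_1-S(1)\xi_2\|_{\E_{1-\theta}}\le L\|\xi_1-\xi_2\|_{\E_0}.
\end{equation}

Choose $T_0$ with $S(t)\mathcal B_0\subset\mathcal B_0$ for $t\ge T_0$. Let $\mathcal B\subset\mathcal B_0$ be the closure in $\E_0$ of $\bigcup_{t\ge T_0}S(t)\mathcal B_0$. This set is compact in $\E_0$, absorbing and positively invariant. Along trajectories in $\mathcal B$, the derivative $\Dt\xi_u$ is bounded in $\E_{-1}$. By interpolation and \eqref{5.sm}, the map $(t,\xi)\mapsto S(t)\xi$ is H\"older continuous on $[0,1]\times\mathcal B$ in the metric of $\E_0$.

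By \cite{EMZ}, a self-map of a bounded closed subset of a Banach space has an exponential attractor whenever it is Lipschitz into a compactly embedded space. Since $\E_{1-\theta}\subset\E_0$ is compact, $S(1)$ has an exponential attractor $\mathcal M_d\subset\mathcal B$. Then $\mathcal M=\bigcup_{0\le t\le1}S(t)\mathcal M_d$ and $\mathcal A=\bigcap_{t\ge0}S(t)\mathcal B$ have the required properties in the metric of $\E_0$. These properties carry over to $\E$, because on $\mathcal B_0$
\[
\|\xi_1-\xi_2\|_\E\le C\|\xi_1-\xi_2\|_{\E_{1/2}}\le C\|\xi_1-\xi_2\|_{\E_0}^{1/2}.\qedhere
\]
\end{proof}

\section{The case of arbitrary dimension and growth}\label{s6}

Theorem \ref{T.key} uses neither the dimension nor the growth of $f$. For bounded data this leads to the following result, which contrasts with the blow-up found in \cite{CIP,SWZ} for $\gamma=0$.

\begin{theorem}\label{T.n}
Let $n\ge3$, $g\in L^\infty(\Omega)$, and let $f\in C^1(\R)$ satisfy $\inf f'>-\infty$. Assume that either $\frac12<\theta<1$, or $\theta=\frac12$ and $\gamma>2\frac{n-2}{n-1}$. Let $\xi_0=(u_0,u_1)\in\E_1$ with $A^\theta u_0,u_1\in L^\infty(\Omega)$. Then \eqref{1.eq} has a unique solution such that $\xi_u\in C([0,\infty),\E_1)$ and $u\in L^\infty((0,T)\times\Omega)$ for every $T$.
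\end{theorem}

By \eqref{1.sub}, all smooth compactly supported data are admissible here.

\begin{proof}
The assumptions allow us to choose $\sigma$ as in Theorem \ref{T.key} with $\beta>n-4\theta$. Indeed, $\beta=\sigma(n-2)$ if $\theta>\frac12$, and $\beta=\sigma(n-1)$ if $\theta=\frac12$. By Lemma \ref{L.A1}, $u_0$ is bounded.

For $R\ge\|u_0\|_{L^\infty}$, let $f_R\in C^1(\R)$ coincide with $f$ on $[-R,R]$ and be affine outside this interval. Then $f_R$ is globally Lipschitz and $f_R'\ge1-K$. The problem with $f_R$ has a unique global solution $u_R$ of \eqref{1.duh} with $\xi_{u_R}\in C([0,\infty),\E_0)$, and $f_R(u_R)$ is locally bounded in $H^1_\Delta$. By Lemma \ref{L.lin}, $\xi_{u_R}$ is continuous in $\E_1$ and $u_R$ is regular away from $t=0$. Letting $t_0\to0$ with $y$ and $r$ fixed, we see that \eqref{3.key} holds with $t_0=0$.

The weights $\phi$ are uniformly bounded in $L^1$. Also $\|G\|_{L^\infty}\le\|g\|_{L^\infty}$, because $e^{-tA^{1-\theta}}$ is a contraction of $L^\infty$. Hence $e_\phi(0)+J_\phi$ is bounded independently of $R$, $y$ and $r$. Estimates \eqref{3.key}, \eqref{3.Ne} and Lemma \ref{L.A1} give $\|u_R(t)\|_{L^\infty}\le Ce^{Ct}$, with $C$ independent of $R$. For $R>Ce^{CT}$, the function $u_R$ therefore solves \eqref{1.eq} on $[0,T]$. Any two bounded solutions solve the same truncated problem, which proves uniqueness.
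\end{proof}

\section{Appendix. Two embedding lemmas}

We prove the properties of the norm \eqref{3.N} used above.

\begin{lemma}\label{L.A1}
Let $0<\beta<n$. If $\beta>n-4\theta$, then $\|u\|_{L^\infty}\le CN_\beta(u)$. If $\beta<n-4\theta$, then
\[
\|P_\tau u\|_{L^\infty}\le CN_\beta(u)\,\tau^{\theta-(n-\beta)/4},\qquad0<\tau\le1 .
\]
\end{lemma}

\begin{proof}
Let $z=A^\theta u$ and $N=N_\beta(u)$. For $t\le1$, the Gaussian bound shows that the kernel of $P_t$ is at most $Ct^{-(n-\beta)/2}|x-y|^{-\beta}$. Hence $|P_tz|\le(P_tz^2)^{1/2}\le CNt^{-(n-\beta)/4}$. As $z$ is orthogonal to $\ker A$, for $t\ge1$ we have $\|P_tz\|_{L^\infty}\le C\|P_{t-1}z\|\le CNe^{-ct}$. If $\Pi$ is the orthogonal projection onto $\ker A$, then $\|\Pi u\|_{L^\infty}\le C\|u\|$ and
\[
P_\tau u=\Pi u+\frac1{\Gamma(\theta)}\int_0^\infty t^{\theta-1}P_{t+\tau}z\,dt .
\]
Therefore $\|P_\tau u\|_{L^\infty}\le CN\big(1+\int_0^1t^{\theta-1}(t+\tau)^{-(n-\beta)/4}dt\big)$. This gives the second assertion, and the first follows on letting $\tau\to0$.
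\end{proof}

The second lemma is a refined Sobolev inequality, proved by Hedberg's pointwise method \cite{Hed}.

\begin{lemma}\label{L.A2}
Let $n=3$, $\theta=\frac12$, $0<\beta<1$ and $(1-\beta)q<4$. Assume that $|f(u)|\le C(1+|u|^{q+1})$. Then there is $k\in[\frac32,2)$ such that
\[
\|f(u)\|\le C(1+N_\beta(u))^{q+1}\big(1+\|u\|_{H^k_\Delta}\big).
\]
\end{lemma}

\begin{proof}
Put $a=(1-\beta)/2$, $k=\max\{\frac32,aq\}<2$ and $N=1+N_\beta(u)$. Define
\[
\Sigma(x)^2=\int_0^\infty t^{1-k}|AP_tu(x)|^2\,dt .
\]
By the spectral theorem, $\|\Sigma\|=c_k\|A^{k/2}u\|$. Since $u-P_\tau u=\int_0^\tau AP_tu\,dt$, the Cauchy--Schwarz inequality and Lemma \ref{L.A1} give, for almost every $x$,
\[
|u(x)|\le CN\tau^{-a/2}+C\tau^{k/2}\Sigma(x),\qquad0<\tau\le1 .
\]
The choice $\tau=(1+\Sigma(x))^{-2/(a+k)}$ yields $|u|\le CN(1+\Sigma)^{a/(a+k)}$. As $a(q+1)\le a+k$, we conclude that $|u|^{q+1}\le CN^{q+1}(1+\Sigma)$. It remains to take the $L^2$ norm.
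\end{proof}

\end{document}
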